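\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\operatorname{La}}
\newcommand{\Var}{\operatorname{Var}}

\title{Convergence of the maximum Lubell mass of poset-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lubell mass of a family $\F\subseteq 2^{[n]}$ is the expected number of its members on a random maximal chain. For a finite poset $P$, let $\lambda_n(P)$ be the largest Lubell mass of a family with no weak copy of $P$. Griggs and Li asked whether $\lambda_n(P)$ converges for every $P$. We prove that it does. The same holds for strong copies and for any nonempty collection of forbidden posets. The proof shows that a family avoiding a fixed poset can be moved, with a small loss of mass and with no change in the containments among the retained sets, to boundedly many lowest and highest levels of a smaller Boolean lattice. As applications, we show that the limit is approached at a polynomial rate by Tur\'an-type densities of hypergraphs of bounded rank, and we prove convergence under several restrictions on the sizes of the sets.
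\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$, the power set of $X$ is $2^X$, and $Q_d$ is the poset $(2^{[d]},\subseteq)$. For sets $A\subseteq B$, the \textit{interval} $[A,B]$ consists of all $S$ with $A\subseteq S\subseteq B$. Families of sets are regarded as posets under inclusion.

\medskip

By Sperner's theorem, an antichain in $2^{[n]}$ has at most $\binom n{\lfloor n/2\rfloor}$ members. Katona and Tarj\'an \cite{KT} began the study of the same problem for other forbidden posets. A family $\F$ contains a \textit{weak copy} of a poset $P$ if there is an injection $\iota:P\to\F$ with $\iota(p)\subseteq\iota(q)$ whenever $p\le q$. The copy is \textit{strong}, or induced, if $\iota(p)\subseteq\iota(q)$ holds only when $p\le q$. A family with no weak copy of $P$ is \textit{$P$-free}, and $\La(n,P)$ is the largest size of a $P$-free family in $2^{[n]}$.

Many upper bounds on $\La(n,P)$ are obtained through the \textit{Lubell mass}
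\[
 \ell_n(\F)=\sum_{F\in\F}\binom n{|F|}^{-1},
\]
which is the expected number of members of $\F$ on a uniformly random maximal chain \cite{Lubell}. If $\lambda_n(P)$ denotes the maximum of $\ell_n(\F)$ over $P$-free families, then $\La(n,P)\le\lambda_n(P)\binom n{\lfloor n/2\rfloor}$. Griggs, Li and Lu \cite{GLL} used the Lubell mass to determine $\La(n,P)$ for many generalized diamonds and harps. The bound of Kramer, Martin and Young \cite{KMY} for the diamond $Q_2$ rests on it as well.

Maximizing mass is a different problem from maximizing size, because all levels count equally. For the poset $V$ with $a<b$ and $a<c$, the family $\{\varnothing,[n]\}$ is $V$-free and has mass $2$, whereas $\La(n,V)=(1+o(1))\binom n{\lfloor n/2\rfloor}$. Griggs and Li developed a theory of bounds on the Lubell mass and posed the following question.

\begin{question}[Question 8.1 in \cite{GL}]\label{q}
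Does the limit $\lambda(P)=\lim_{n\to\infty}\lambda_n(P)$ exist for every finite poset $P$?
\end{question}

The answer was known for particular posets. The sequence $\lambda_n(P)$ is eventually constant for the uniformly L-bounded posets of \cite{GL}, and $\lambda_n(Q_2)$ is nonincreasing for $n\ge2$ by an argument specific to the diamond \cite{GLL}.

Let $\lambda_n^*(P)$ be the corresponding maximum when only strong copies are forbidden. Here even boundedness is not obvious. It was conjectured by Lu and Milans \cite{LM}, who studied $\limsup_n\lambda_n^*(P)$, and it was proved by M\'eroueh.

\begin{theorem}[M\'eroueh, \cite{Mer}]\label{thm:mer}
For every finite poset $P$ there is a constant $c(P)$ such that, for every $n$, every family $\F\subseteq2^{[n]}$ with no strong copy of $P$ satisfies $\ell_n(\F)\le c(P)$.
\end{theorem}

The following language covers both kinds of copies.

\begin{definition}
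A nonempty class $\Hh$ of finite posets is \textit{hereditary} if it is closed under isomorphism and under taking induced subposets. We put
\[
 \lambda_n(\Hh)=\max\{\ell_n(\F):\F\subseteq2^{[n]},\ \F\in\Hh\}.
\]
\end{definition}

Forbidding weak or strong copies of any collection of posets defines a hereditary class. Every poset $P$ has a strong copy in $Q_{|P|}$, so a hereditary class that misses some poset misses some $Q_d$. Our main result answers Question~\ref{q} affirmatively.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $\Hh$ be a hereditary class with $Q_d\notin\Hh$. Then the limit $\lambda(\Hh)=\lim_{n\to\infty}\lambda_n(\Hh)$ exists, and
\[
 \lambda(\Hh)\le\lambda_n(\Hh)+O_d\bigl(n^{-1/(12d+12)}\bigr).
\]
In particular, $\lambda_n(P)$ and $\lambda_n^*(P)$ converge for every finite poset $P$.
\end{theorem}

The usual way to prove that a density exists is the averaging argument of Katona, Nemetz and Simonovits \cite{KNS}. Johnston and Lu \cite{JL} applied it to the Lubell mass of hypergraphs with a fixed set of edge sizes. When the sizes are unrestricted, passing to a subcube can lose a constant part of the mass. For instance, the union of levels $N/3$ and $2N/3$ of $2^{[N]}$ has mass $2$, but its mass in any interval of dimension less than $N/3$ is at most $1$. Moreover, the mass may be spread thinly over many levels. We therefore use other embeddings of $Q_n$ into $Q_N$, which skip levels in a way adapted to the family.

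\begin{theorem}\label{thm:compress}
For every $d\ge1$ there is a constant $\gamma=\gamma(d)$ with the following property. Let $m\ge d$ and $L\ge2$ be integers, and let
\begin{equation}\label{eq:param}
 K=mL^{6d+2},\qquad n\ge m^2L^{12d+12}.
\end{equation}
Suppose that $N\ge Ln$ and that $\F\subseteq2^{[N]}$ has no strong copy of $Q_d$. Then some subfamily of $\F$ is isomorphic, as a poset, to a family $\G\subseteq2^{[n]}$ such that:
\begin{enumerate}
 \item $\ell_n(\G)\ge\ell_N(\F)-\gamma/L$;
 \item every member of $\G$ has size less than $K$ or greater than $n-K$;
 \item if $0\le r\le m$ and all members of $\F$ have size between $r$ and $N-r$, then all members of $\G$ have size between $r$ and $n-r$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:mer} is the only result on posets that the proof relies on. We build strong copies by prescribing traces on a small set and keeping the remaining parts nested, as in the pivot arguments of \cite{LM,Mer}. We also discard sets with few extensions and measure the loss on a random chain. Steps of that kind appear, for tree posets, in the work of Jiang, Longbrake, Spiro and Yepremyan \cite{JLSY} and of Patk\'os \cite{Pat}.

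\section{Proof of Theorem \ref{thm:main}}

We first outline the proof of Theorem~\ref{thm:compress}. We walk up a random maximal chain and wait for an \textit{active} set, above which $\F$ has noticeable mass in a certain window of levels. At such a set we copy a much longer window into the new lattice, and then we wait again at a larger scale. Lemma~\ref{lem:passive} shows that little mass is lost while waiting; it is derived from the interval version of Theorem~\ref{thm:mer} in Lemma~\ref{lem:intervals}. Lemma~\ref{lem:active} shows that each active set is likely to supply one level of a strong copy of $Q_d$, so that the walk rarely needs more than $d$ stops. Proposition~\ref{prop:oneside} combines these facts.

\medskip

Fix $d\ge1$ and let $\Lambda\ge1$ be a constant as in Theorem~\ref{thm:mer} for $Q_d$. Fix an integer $L\ge2$ and a family $\F\subseteq2^{[N]}$ with no strong copy of $Q_d$. Let $x_1,\dots,x_N$ be a uniformly random ordering of $[N]$, and put $C_t=\{x_1,\dots,x_t\}$.

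For $A\subseteq[N]$, let $f_j(A)$ be the probability that $A\cup Y\in\F$, where $Y$ is a uniformly random $j$-subset of $[N]\setminus A$. Put $f_j(A)=0$ if $j>N-|A|$. The sum of these numbers is the Lubell mass of $\{F\setminus A:A\subseteq F\in\F\}$ in $2^{[N]\setminus A}$. Hence
\begin{equation}\label{eq:above}
 \sum_{j\ge0}f_j(A)\le\Lambda\qquad\text{for every }A\subseteq[N].
\end{equation}
For an integer $a\ge1$, call $A$ \textit{$a$-active} if
\[
 \sum_{a\le j<(L+1)a}f_j(A)\ge\frac1{4L},
\]
and \textit{$a$-passive} otherwise.

\begin{lemma}\label{lem:intervals}
For integers $0\le u_0\le v_0<u_1\le v_1<\dots<u_r\le v_r\le N$, we have
\[
 \sum_{i=0}^r\Pr\bigl(\F\cap[C_{u_i},C_{v_i}]\ne\varnothing\bigr)\le\Lambda.
\]
\end{lemma}

\begin{proof}
Choose a uniformly random $r$-set $X\subseteq[N]$ and a uniformly random ordering of $[N]\setminus X$, with initial segments $D_0,\dots,D_{N-r}$. By assumption,
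\[
 0\le u_0\le v_0\le u_1-1\le v_1-1\le\dots\le u_r-r\le v_r-r\le N-r.
\]
For $S\subseteq X$ with $|S|=i$, let $I(S)=[S\cup D_{u_i-i},\,S\cup D_{v_i-i}]$. Let $\G$ be the family of all $S\subseteq X$ for which $I(S)$ meets $\F$, and choose $\varphi(S)\in I(S)\cap\F$ for each $S\in\G$.

We have $\varphi(S)\cap X=S$, and the displayed inequalities show that $S\subsetneq S'$ implies $\varphi(S)\subseteq\varphi(S')$. Thus $\G$ is isomorphic to a subfamily of $\F$, and so $\ell_r(\G)\le\Lambda$. If $S$ is a uniformly random $i$-subset of $X$, then $I(S)$ has the same distribution as $[C_{u_i},C_{v_i}]$. The sum in the statement is therefore $\E\,\ell_r(\G)$.
\end{proof}

\begin{lemma}\label{lem:passive}
If $a\ge1$ and $0\le T\le N-4La^2$, then
\[
 \sum_{t=0}^T\Pr\bigl(C_t\text{ is $a$-passive and }C_{t+a}\in\F\bigr)\le\frac{6\Lambda^2}L.
\]
\end{lemma}

\begin{proof}
Put $g=La$. For each integer $0\le\beta\le T/g$, let
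\[
 J_\beta=\{t:\beta g\le t<(\beta+1)g,\ t\le T\},
\]
and let $\sigma_\beta$ be the part of the sum in the statement with $t\in J_\beta$. Note that $(\beta+2)g\le T+2g\le N$. We will show that
\begin{equation}\label{eq:block}
 \Pr\bigl(\F\cap[C_{\beta g},C_{(\beta+2)g}]\ne\varnothing\bigr)\ge\frac{L\sigma_\beta}{2\Lambda}.
\end{equation}
Lemma~\ref{lem:intervals}, applied to each residue class of $\beta$ modulo $3$, bounds the sum of the left sides by $3\Lambda$. So \eqref{eq:block} implies the lemma.

\medskip\noindent
Fix $\beta$. Cut the sequence $x_{(\beta+1)g+1},\dots,x_{(\beta+2)g}$ into $L$ consecutive segments of length $a$, and let $Z_1,\dots,Z_L$ be their sets of elements. A pair $(t,i)\in J_\beta\times[L]$ is a \textit{hit} if $C_t\cup Z_i\in\F$. It is a \textit{passive hit} if, in addition, $C_t$ is $a$-passive. Let $W_i$ be the number of passive hits with second coordinate $i$. The pairs $(C_t,C_t\cup Z_i)$ and $(C_t,C_{t+a})$ have the same distribution, so $\E W_i=\sigma_\beta$.

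If $W_i\ge1$, let $\tau_i$ be the least $t$ for which $(t,i)$ is a passive hit. The event $\tau_i=t$ depends only on $x_1,\dots,x_t$ and $Z_i$. Condition on any values of these for which $\tau_i=t$, and consider $t'\in J_\beta$ with $t'\ge t$.

First, $(t',i)$ is a hit with conditional probability $f_{t'-t}(C_t\cup Z_i)$. By \eqref{eq:above}, the conditional expectation of $W_i$ is at most $\Lambda$. Consequently,
\begin{equation}\label{eq:first}
 \Pr(W_i\ge1)\ge\sigma_\beta/\Lambda.
\end{equation}

Second, under the same conditioning, let $i'\ne i$ and $j=t'-t+a$, so that $a\le j<(L+1)a$. Then $C_{t'}\cup Z_{i'}$ is the union of $C_t$ and a uniformly random $j$-subset of $[N]\setminus(C_t\cup Z_i)$. A uniformly random $j$-subset of $[N]\setminus C_t$ meets $Z_i$ with probability at most
\[
 \frac{ja}{N-t}\le\frac{(L+1)a^2}{4La^2}\le\frac12.
\]
Hence $(t',i')$ is a hit with conditional probability at most $2f_j(C_t)$. Since $C_t$ is $a$-passive, the sum of these bounds over all $t'\ge t$ in $J_\beta$ and all $i'\ne i$ is at most $2L\cdot\frac1{4L}=\frac12$.

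Let $E_i$ be the event that $W_i\ge1$ and there is no hit $(t',i')$ with $t'\ge\tau_i$ and $i'\ne i$. The last estimate and \eqref{eq:first} give $\Pr(E_i)\ge\sigma_\beta/(2\Lambda)$. The events $E_1,\dots,E_L$ are pairwise disjoint: if $i\ne i'$ and $\tau_i\le\tau_{i'}$, then the hit $(\tau_{i'},i')$ rules out $E_i$. Each of them gives a member of $\F$ in $[C_{\beta g},C_{(\beta+2)g}]$. This proves \eqref{eq:block}.
\end{proof}

The next lemma says that an active set can usually be extended to a member of $\F$ that contains a few prescribed random elements and stays inside a larger random set.

\begin{lemma}\label{lem:active}
Let $A$ be $a$-active, and let $s,w$ be nonnegative integers with
\[
 L^2s\le a,\qquad w\ge L^2(L+1)a,\qquad N-|A|\ge(s+w)^2.
\]
Let $(V,W)$ be a uniformly random pair of disjoint subsets of $[N]\setminus A$ with $|V|=s$ and $|W|=w$. Then
\[
 \Pr\bigl(\F\cap[A\cup V,\,A\cup V\cup W]=\varnothing\bigr)\le\frac{32\Lambda}L.
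\]
\end{lemma}

\begin{proof}
Put $b=(L+1)a$ and $k=L^2$. Call a sequence $z_1,\dots,z_b$ in $[N]\setminus A$ \textit{good} if its terms are distinct and $A\cup\{z_1,\dots,z_j\}\in\F$ for some $a\le j<b$. For a uniformly random sequence of distinct terms, the expected number of such $j$ is at least $1/(4L)$. Conditional on the sequence up to the first such $j$, the expected number is at most $\Lambda$, by \eqref{eq:above}. So this sequence is good with probability at least $1/(4L\Lambda)$.

We now sample independently and uniformly from $[N]\setminus A$. Since $N-|A|\ge(kb)^2$, any $kb$ or fewer samples are distinct with probability at least $1/2$. Thus the probability $q$ that $b$ independent samples form a good sequence satisfies
\[
 q\ge\frac1{8L\Lambda}.
\]
Let $\chi$ be the indicator of this event and let $h=\E(\chi\mid z_1,\dots,z_s)$. We claim that
\begin{equation}\label{eq:var}
 \Var h\le q/k.
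\end{equation}
This is a standard estimate for symmetric functions, going back to Hoeffding \cite{Hoe}. Choose $k$ disjoint groups of $s$ indices in $[a]$, and let $h_1,\dots,h_k$ be the conditional expectations of $\chi$ given the samples in these groups. They are independent. Each has the same distribution as $h$, because $\chi$ is symmetric in $z_1,\dots,z_a$. The covariance of $\chi$ and $h_i$ equals $\Var h_i$, so
\[
 0\le\Var\Bigl(\chi-\sum_{i=1}^kh_i\Bigr)=\Var\chi-k\Var h\le q-k\Var h.
\]

\medskip\noindent
Sample $z_1,\dots,z_s$ once, and extend them to a sequence of length $b$ in $k$ independent ways. Let $Y$ be the number of good sequences obtained. Then $\E Y=kq$, and \eqref{eq:var} gives
\[
 \Var Y\le kq+k(k-1)\Var h\le2kq.
\]
By Chebyshev's inequality, $\Pr(Y=0)\le2/(kq)\le16\Lambda/L$. Conditional on all $s+k(b-s)$ samples being distinct, this probability is at most $32\Lambda/L$.

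Under that conditioning, let $V=\{z_1,\dots,z_s\}$. Form $W$ from the other $k(b-s)\le w$ samples by adding uniformly random unused elements of $[N]\setminus A$. The pair $(V,W)$ has the distribution in the statement. As $s\le a$, every good sequence gives a member of $\F$ in $[A\cup V,A\cup V\cup W]$.
\end{proof}

\begin{proposition}\label{prop:oneside}
Let $m\ge d$, let $K$ and $n$ satisfy \eqref{eq:param}, and let $0\le T\le N-n$. Put $X=\{x_{T+1},\dots,x_{T+n}\}$. There are integers
\[
 0=t(0)\le t(1)\le\dots\le t(K-1)\le T,
\]
depending on the random ordering and with $t(j)=0$ for $j<m$, such that the family
\[
 \G^-=\{S\subseteq X:|S|<K,\ S\cup C_{t(|S|)}\in\F\}
\]
satisfies
\[
 \E\,\ell_n(\G^-)\ge\ell_N(\{F\in\F:|F|\le T\})-\frac{38\cdot2^d\Lambda^2}L.
\]
\end{proposition}

\begin{proof}
Define
\[
 s_c=mL^{6c}\quad(0\le c\le d+1),\qquad a_c=L^2s_c\quad(0\le c\le d).
\]
Then $a_d=K$. Since $L\ge2$, we have
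\begin{equation}\label{eq:scales}
 s_{c+1}-s_c\ge L^2(L+1)a_c,\qquad n\ge s_{d+1}^2\ge4La_c^2\qquad(0\le c\le d).
\end{equation}
Put $t_{-1}=0$. For $c=0,\dots,d$, let $t_c$ be the least $t$ with $t_{c-1}\le t<T$ such that $C_t$ is $a_c$-active, and let $t_c=T$ if there is none. Each $t_c$ is a stopping time: the event $t_c=t$ depends only on $x_1,\dots,x_t$. Set $t(j)=0$ for $j<a_0$, and set $t(j)=t_c$ for $a_c\le j<a_{c+1}$ and $0\le c<d$.

\medskip\noindent
We first show that
\begin{equation}\label{eq:stops}
 \Pr(t_d<T)\le2^d\cdot\frac{32\Lambda}L.
\end{equation}
Write $y_i=x_{T+i}$ for $i\in[n]$. Let $R_c=\{y_i:d<i\le s_c\}$, and for $I\subseteq[d]$ let $Y_I=\{y_i:i\in I\}$. Say that a set $I\subseteq[d]$ of size $c$ \textit{fails} if $t_c<T$ and there is no $F_I\in\F$ with
\begin{equation}\label{eq:sandwich}
 C_{t_c}\cup Y_I\cup R_c\subseteq F_I\subseteq C_{t_c}\cup Y_I\cup R_{c+1}.
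\end{equation}
Condition on $t_c=t<T$ and on $x_1,\dots,x_t$. Then $C_t$ is $a_c$-active, and $y_1,\dots,y_n$ is a uniformly random sequence of distinct elements outside $C_t$. Apply Lemma~\ref{lem:active} with $A=C_t$, $V=Y_I\cup R_c$ and $W=R_{c+1}\setminus R_c$. Its hypotheses follow from $|V|\le s_c$ and \eqref{eq:scales}. Hence each $I$ fails with probability at most $32\Lambda/L$.

Suppose that $t_d<T$ and no set fails. Then $t_c<T$ for every $c$, so sets $F_I$ as in \eqref{eq:sandwich} exist for all $I\subseteq[d]$. We have $F_I\cap Y_{[d]}=Y_I$. If $I\subsetneq I'$, then $|I|<|I'|$, and \eqref{eq:sandwich} gives $F_I\subseteq F_{I'}$. The sets $F_I$ thus form a strong copy of $Q_d$, which is impossible. A union bound over $I$ proves \eqref{eq:stops}.

\medskip\noindent
Next we compute the expected mass. Fix $j<K$, and condition on $t(j)=t$ and on $x_1,\dots,x_t$. As $t\le T$, a uniformly random $j$-subset of $X$ is a uniformly random $j$-subset of $[N]\setminus C_t$. The same is true of $\{x_{t+1},\dots,x_{t+j}\}$. Therefore
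\begin{equation}\label{eq:mass}
 \E\,\ell_n(\G^-)=\sum_{j<K}\Pr\bigl(C_{t(j)+j}\in\F\bigr)=\E\,|\{u\in U:C_u\in\F\}|,
\end{equation}
where $U$ is the image of the strictly increasing map $j\mapsto t(j)+j$. Explicitly, $U$ consists of the integers in
\[
 [0,a_0)\cup\bigcup_{c=0}^{d-1}[t_c+a_c,\ t_c+a_{c+1}).
\]
The mass of $\{F\in\F:|F|\le T\}$ is the expected number of $u\le T$ with $C_u\in\F$. It remains to bound the contribution of those $u\le T$ that lie outside $U$. There are two kinds.

The first kind is $u=t+a_c$ with $t_{c-1}\le t<t_c$ for some $0\le c\le d$. Here $C_t$ is $a_c$-passive. By Lemma~\ref{lem:passive}, which applies by \eqref{eq:scales}, these values contribute at most $6(d+1)\Lambda^2/L$ in expectation.

The second kind is $u\ge t_d+a_d$, which is possible only if $t_d<T$. Conditional on $t_d$ and $x_1,\dots,x_{t_d}$, the expected number of $u\ge t_d$ with $C_u\in\F$ is at most $\Lambda$, by \eqref{eq:above}. By \eqref{eq:stops}, these values contribute at most $32\cdot2^d\Lambda^2/L$.

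Since $d+1\le2^d$, the proposition follows from \eqref{eq:mass}.
\end{proof}

To handle large sets as well, we apply the proposition from both ends of the same random chain.

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
As $\ell_N(\F)\le\Lambda$, there is $T\in\{0,n,\dots,(L-1)n\}$ such that the members $F\in\F$ with $T<|F|<T+n$ have total mass at most $\Lambda/L$. Note that $T+n\le N$. Proposition~\ref{prop:oneside} gives a function $t$ and a family $\G^-\subseteq2^X$, where $X=\{x_{T+1},\dots,x_{T+n}\}$.

Since $Q_d$ is self-dual, the family $\{[N]\setminus F:F\in\F\}$ has no strong copy of $Q_d$. Apply the proposition to this family, to the reversed ordering $x_N,\dots,x_1$, and to $T'=N-n-T$. The set $X$ is unchanged. We obtain a function $t'$ and a family $\G'\subseteq2^X$. Put
\[
 \G=\G^-\cup\{X\setminus S:S\in\G'\}.
\]
The union is disjoint because $n\ge2K$, and $\G$ has property~2. Define
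\[
 D_j=\begin{cases}
 C_{t(j)},&j<K,\\
 C_{N-t'(n-j)}\setminus X,&j>n-K.
 \end{cases}
\]
These sets are disjoint from $X$, and they are nondecreasing in $j$ within each of the two ranges. Those in the first range lie in $C_T$, and those in the second contain $C_T$. Hence the map $\varphi(S)=S\cup D_{|S|}$ satisfies $\varphi(S)\subseteq\varphi(S')$ if and only if $S\subseteq S'$. By the definitions of $\G^-$ and $\G'$, it sends $\G$ into $\F$. So $\G$ is isomorphic to a subfamily of $\F$.

If $|S|<m$, then $\varphi(S)=S$. If $|X\setminus S|<m$, then $[N]\setminus\varphi(S)=X\setminus S$. This gives property~3.

The two applications account for the members of $\F$ of size at most $T$ and at least $T+n$, respectively. Thus
\[
 \E\,\ell_n(\G)=\E\,\ell_n(\G^-)+\E\,\ell_n(\G')\ge\ell_N(\F)-\frac\Lambda L-\frac{76\cdot2^d\Lambda^2}L.
\]
Some ordering therefore gives property~1 with $\gamma=77\cdot2^d\Lambda^2$. Finally, identify $X$ with $[n]$.
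\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
No member of $\Hh$ has a strong copy of $Q_d$, so $0\le\lambda_n(\Hh)\le\Lambda$ for all $n$. Let $n$ be large enough that
\[
 L=\bigl\lfloor(n/d^2)^{1/(12d+12)}\bigr\rfloor\ge2.
\]
For $N\ge Ln$, apply Theorem~\ref{thm:compress} with $m=d$ to a family attaining $\lambda_N(\Hh)$. The resulting family belongs to $\Hh$, because $\Hh$ is hereditary. Hence
\[
 \limsup_{N\to\infty}\lambda_N(\Hh)\le\lambda_n(\Hh)+\frac\gamma L=\lambda_n(\Hh)+O_d\bigl(n^{-1/(12d+12)}\bigr).
\]
Taking the lower limit in $n$ shows that $\lambda(\Hh)$ exists, and the same inequality is the claimed estimate.
\end{proof}

\section{Corollaries}

In this section $\Hh$ is a hereditary class with $Q_d\notin\Hh$. We derive three consequences of the additional information in Theorem~\ref{thm:compress} and Proposition~\ref{prop:oneside}.

The diamond-free families of large mass in \cite{GLL} consist of sets with at most three elements. Our first consequence says that, up to a small error, very small and very large sets always suffice. For $n\ge2K$, let $\mu_{n,K}(\Hh)$ be the maximum mass of a family $\G\subseteq2^{[n]}$ in $\Hh$ whose members all have size less than $K$ or greater than $n-K$. After complementing the large sets, this is a Tur\'an problem for pairs of hypergraphs of rank less than $K$.

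\begin{theorem}\label{thm:extreme}
For every $K\ge1$, the limit $\mu_K(\Hh)=\lim_{n\to\infty}\mu_{n,K}(\Hh)$ exists, and
\[
 \lambda(\Hh)-O_d\bigl(K^{-1/(6d+2)}\bigr)\le\mu_K(\Hh)\le\lambda(\Hh).
\]
\end{theorem}

\begin{proof}
Existence follows by the averaging argument of \cite{KNS,JL}. Let $n\ge2K$, take a family attaining $\mu_{n+1,K}(\Hh)$, and choose $x\in[n+1]$ uniformly at random. Keep the small sets that avoid $x$ and the large sets that contain $x$, and delete $x$ from the latter. Containments among the kept sets are unchanged, and the expected mass of the new family equals the old mass. So $\mu_{n,K}(\Hh)\ge\mu_{n+1,K}(\Hh)$.

The upper bound is immediate. For the lower bound we may assume that $K$ is large enough for $L=\lfloor(K/d)^{1/(6d+2)}\rfloor$ to be at least $2$. Theorem~\ref{thm:compress} with $m=d$ gives $\lambda(\Hh)\le\mu_{n,K}(\Hh)+\gamma/L$ for all large $n$.
\end{proof}

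Griggs and Li \cite{GL} also considered families that avoid a fixed number of extreme levels. For an integer $r\ge0$, let $\lambda_n^{(r)}(\Hh)$ be the maximum mass of a family $\F\subseteq2^{[n]}$ in $\Hh$ whose members all have size between $r$ and $n-r$.

\begin{theorem}\label{thm:restricted}
For every fixed $r$, the sequence $\lambda_n^{(r)}(\Hh)$ converges.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:compress} with $m=\max\{r,d\}$. By properties~1 and~3,
\[
 \limsup_{N\to\infty}\lambda_N^{(r)}(\Hh)\le\lambda_n^{(r)}(\Hh)+\gamma/L
\]
whenever $n\ge m^2L^{12d+12}$. Take the lower limit in $n$, and then let $L\to\infty$.
\end{proof}

Finally, suppose that the sizes are restricted only from above. Let $\nu_{n,K}(\Hh)$ be the maximum mass of a family $\G\subseteq2^{[n]}$ in $\Hh$ whose members all have size less than $K$. Keeping the sets that avoid a random element shows that $\nu_{n,K}(\Hh)$ is nonincreasing for $n\ge K$. Put
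\[
 \nu(\Hh)=\sup_K\lim_{n\to\infty}\nu_{n,K}(\Hh).
\]
It turns out that the position of the cutoff does not affect the limit.

\begin{theorem}\label{thm:lower}
Let $u(N)$ be integers with $u(N)\to\infty$ and $N-u(N)\to\infty$. The maximum mass of a family $\F\subseteq2^{[N]}$ in $\Hh$ whose members all have size at most $u(N)$ tends to $\nu(\Hh)$.
\end{theorem}

\begin{proof}
For each $K$, the maximum is at least $\nu_{N,K}(\Hh)$ once $u(N)\ge K$. So its lower limit is at least $\nu(\Hh)$.

For the other direction, fix $L\ge2$, and let $K$ and $n$ satisfy \eqref{eq:param} with $m=d$. For large $N$, Proposition~\ref{prop:oneside} applies with $T=u(N)$. The map $S\mapsto S\cup C_{t(|S|)}$ is an isomorphism from $\G^-$ onto a subfamily of $\F$, so $\G^-\in\Hh$. Hence
\[
 \ell_N(\F)\le\nu_{n,K}(\Hh)+\gamma/L.
\]
Let $N$, $n$ and $L$ tend to infinity, in this order.
\end{proof}

Let $e(P)$ be the largest $k$ such that any $k$ consecutive levels of any Boolean lattice are $P$-free. In \cite{GL}, a poset $P$ is called \textit{lower-L-bounded} if, for every $\beta\in(\frac12,1)$, the $P$-free families of sets of size less than $\beta n$ have mass at most $e(P)+o(1)$. This property implies $\La(n,P)=(e(P)+o(1))\binom n{\lfloor n/2\rfloor}$. By Theorem~\ref{thm:lower}, it is enough to verify the mass bound for a single $\beta\in(0,1)$. Equivalently, it is enough to verify it for hypergraphs of each fixed rank.

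\bigskip

\noindent\textbf{AI declaration}: The proofs and the text of this paper were produced by an AI system.

\end{document}
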